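\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}

\def\loc{\mathrm{loc}}
\def\supp{\mathrm{supp}\,}
\def\R{\mathbb{R}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{The optimal range of exponents for the regularity of elliptic equations with $p,q$-growth and explicit $x,u$-dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cupini, Marcellini and Mascolo proved that the $W^{1,q}$ weak solutions of $\dv a(x,u,Du)=b(x,u,Du)$, under $p,q$-growth conditions, are locally Lipschitz continuous if $2\le p\le q<p+1$ and $q/p<1+1/n$. We prove that this conclusion holds for the whole class of equations if and only if $(n-2)q\le np$. The limit case is included, the growth in $u$ may be critical, and for $n\ge3$ the datum may belong to the Lorentz space $L^{n,1}$. We also determine the exact range when $a$ is only of class $W^{1,\tau}$ in $x$, $\tau>n$. This confirms and sharpens a conjecture of the same authors.
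\end{abstract}

\tableofcontents

\bigskip

\emph{Key words}: Nonuniformly elliptic equations, $p,q$-growth, Local boundedness, Local Lipschitz continuity, Higher differentiability, Sharp exponents.

\emph{Mathematics Subject Classification (2020)}: Primary: 35B65, 35J62; Secondary: 35B45, 35D30, 49N60.

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{eq}
\sum_{i=1}^n\frac{\partial}{\partial x_i}a^i(x,u,Du)=b(x,u,Du)
\end{equation}
in an open set $\Omega\subset\R^n$, $n\ge2$. For large $|\xi|$ the matrix $a_\xi=(\partial a^i/\partial\xi_j)$ is bounded from below by a multiple of $|\xi|^{p-2}$ and from above by a multiple of $|\xi|^{q-2}$, with $2\le p\le q$. It need not be symmetric. The derivatives $a_x$ and the right hand side $b$ may grow like $|\xi|^{\frac{p+q}2-1}$. We ask for which $n,p,q$ \emph{every} weak solution $u\in W^{1,q}_\loc(\Omega)$ of \emph{every} such equation is locally Lipschitz continuous.

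Cupini, Marcellini and Mascolo \cite[Theorem 2.1]{CMM} proved that $u\in W^{1,\infty}_\loc(\Omega)\cap W^{2,2}_\loc(\Omega)$ if
\begin{equation}\label{old}
q<p+1\qquad\text{and}\qquad \frac qp<1+\frac1n .
\end{equation}
We show that the necessary and sufficient condition is
\begin{equation}\label{range}
(n-2)\,q\le n\,p ,
\end{equation}
that is, $\frac qp\le1+\frac2{n-2}$ if $n\ge3$, and no restriction if $n=2$.

Let us place this among the known results. For $p=q$ the theory is classical, see \cite{LU,Giu}. The case $p<q$ was opened by Marcellini \cite{M89,M91}; a survey is \cite{MR}. The number $\frac n{n-2}$ already appears in \cite{M91}, where the \emph{strict} inequality in (\ref{range}) is shown to be sufficient for $\dv a(x,Du)=b(x)$ with $b$ bounded. In \cite{M23} Marcellini extended his method to (\ref{eq}), for solutions which are \emph{assumed} to be locally bounded. Local boundedness was obtained in \cite{CMM0} for $\frac qp<\frac n{n-1}$; see Giannone \cite{Gia} for Orlicz growth and Hirsch--Sch\"affner \cite{HS} for the sharp result on minimizers. What we add is the local boundedness in the whole range (\ref{range}), the case of equality, and the necessity. For autonomous energy integrals Bella--Sch\"affner \cite{BS1} replaced $n$ by $n-1$ in Marcellini's bounds. Our examples show that no such gain is possible for (\ref{eq}).

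Concerning the right hand side, the bound on $b$ in \cite{CMM} contains a function $b_0\in L^{s_0}_\loc$ with $s_0>n$, and it is observed there that the dependence of $b$ on $(u,\xi)$ is an obstacle to taking $b_0$ in $L^{n,1}$. This Lorentz space is optimal already for the Laplacian \cite{Ci}; for nonuniformly elliptic problems with $b=b(x)$ it was reached by Beck--Mingione \cite{BM}, see also \cite{BS3}. We allow $b_0\in L^{n,1}_\loc$ when $n\ge3$.

Concerning the $x$-dependence, suppose that $|a_x|\le h(x)(1+|\xi|)^{\frac{p+q}2-1}$ with $h\in L^\tau_\loc$, $\tau>n$. In the introduction of \cite{CMM} it is conjectured that weak solutions are then locally Lipschitz continuous if $\frac qp<1+\frac1n-\frac1\tau$. This bound comes from the work of Eleuteri--Marcellini--Mascolo \cite{EMM} on minimizers with radial structure; in that setting the limit case was recently treated in \cite{EMMP}, under a logarithmic reinforcement of $h\in L^\tau$. We prove that, for (\ref{eq}), the exact range is given by (\ref{range}) together with
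\begin{equation}\label{range2}
\frac{q-p}2\le\Big(1-\frac n\tau\Big)\max\Big\{1,\ \frac qn,\ \frac{p-1}{n-1}\Big\}.
\end{equation}
The first entry in the maximum reflects the boundedness of $u$. Dimension-free bounds for bounded minimizers go back to Choe \cite{Ch}; see \cite{BF,CKP,AT} for $q<p+2$, Eleuteri--Passarelli di Napoli \cite{EP} for Sobolev coefficients, and \cite{BCM,DM} for minimizers which are a priori H\"older continuous. The third entry reflects the fact that for $p>n$ solutions are H\"older continuous with exponent $\frac{p-n}{p-1}$, which is better than Morrey's exponent $1-\frac np$. The quantity $\max\{1,\frac{p-1}{n-1}\}$ was found by Balci--Diening--Surnachev \cite{BDS} in their examples of the Lavrentiev gap for double phase integrals, and H\"ast\"o--Ok \cite{HO} recently proved that it is the exact threshold for the density of smooth functions in that context. We stress that, as in \cite{CMM}, we deal with solutions in $W^{1,q}_\loc$. Results on minimizers which a priori only have finite energy answer a different question.

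The proofs rest on three points. First, the bound on the antisymmetric part of $a_\xi$, which in \cite{CMM} enters only the gradient estimate, also improves the Caccioppoli inequality for $u$ itself. Second, in the limit case the Caccioppoli inequalities contain a critical potential, also in front of the gradient of the cut-off function. We handle it by combining the argument of Brezis--Kato \cite{BK} with the choice of cut-off functions on good spheres of Bella--Sch\"affner \cite{BS2}. Third, we test the equation with a double mollification, in the spirit of \cite{CET}. This shows that the mollified solution satisfies the second order a priori estimate, so that critical terms can be absorbed before they are known to be finite for $u$.

The results are stated in Section \ref{s:main}. Section \ref{s:link} contains three lemmas. Local boundedness is proved in Section \ref{s:bdd}, Lipschitz continuity in Section \ref{s:lip}, and the counterexamples are in Section \ref{s:ex}.

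\section{Main results}\label{s:main}

\subsection{Assumptions}

Let $n\ge2$, $2\le p\le q$ and $n<\tau\le\infty$. We write $\jp\xi=(1+|\xi|^2)^{1/2}$ and
\[
\sigma:=\frac{q-p}2,\qquad r:=\frac{p+q}2=p+\sigma,\qquad s_*:=\frac{n\sigma}{1-n/\tau}.
\]
Thus (\ref{range}) reads $n\sigma\le q$.

The vector field $a:\Omega\times\R\times\R^n\to\R^n$ is continuous, locally Lipschitz continuous in $(u,\xi)$, and of class $W^{1,\tau}_\loc$ in $x$; the function $b$ is Carath\'eodory. Inequalities for derivatives are meant almost everywhere; by continuity their integrated forms hold everywhere. We assume the \emph{ellipticity} condition
\begin{equation}\label{A1}
a_\xi(x,u,\xi)\lambda\cdot\lambda\ge m\jp\xi^{p-2}|\lambda|^2\qquad\text{for all }\lambda\in\R^n,
\end{equation}
with $m>0$. We also assume that for every $\Omega'\Subset\Omega$ and $L>0$ there is a constant $M_L$ such that the following \emph{growth conditions} hold for $x\in\Omega'$, $|u|\le L$, $\xi\in\R^n$:
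\begin{gather}
|a_\xi|\le M_L\jp\xi^{q-2},\qquad |a_\xi-a_\xi^T|+|a_u|\le M_L\jp\xi^{r-2},\label{A2}\\
|a_x|\le M_L\,h(x)\jp\xi^{r-1},\label{A3}\\
|b|\le M_L\jp\xi^{r-1}+b_0(x).\label{A4}
\end{gather}
Here $1\le h\in L^\tau_\loc(\Omega)$, with $h\equiv1$ if $\tau=\infty$. The function $b_0\ge0$ belongs to $L^{n,1}_\loc(\Omega)$ if $n\ge3$, and to $L^{s_0}_\loc(\Omega)$ for some $s_0>2$ if $n=2$. We recall that $\|F\|_{n,1}=\int_0^\infty t^{1/n-1}F^*(t)\,dt$, where $F^*$ is the decreasing rearrangement of $|F|$. In both cases $b_0\in L^n_\loc(\Omega)$.

To prove that solutions are bounded we need, \emph{only when $q\le n$}, two conditions for all $u\in\R$:
\begin{gather}
|a(x,u,\xi)-a(x,0,\xi)|\le M|u|\jp\xi^{r-2}+M(1+|u|)^{\kappa(p-1)},\label{A5}\\
|b(x,u,\xi)|\le M\jp\xi^{r-1}+M(1+|u|)^{\kappa p-1}+b_0(x),\label{A6}
\end{gather}
where $\kappa=\frac n{n-q}$ if $q<n$, and $\kappa\ge1$ is arbitrary if $q=n$.

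\begin{remark}
The assumptions of \cite[Theorem 2.1]{CMM} imply (\ref{A1})--(\ref{A6}) with $\tau=\infty$. In particular (\ref{A5}) follows by integrating the bound $|a_u|\le M\jp\xi^{r-2}+M|u|^{\beta-1}$ assumed there, whose last term we regard as locally bounded in $u$, as is done in \cite[Section 5]{CMM}. The conditions $\beta<\frac{n(p-1)}{n-p}$ and $\delta<\frac{np}{n-p}$ of \cite{CMM} are relaxed to $\beta\le\kappa(p-1)$ and $\delta\le\kappa p$, and no growth of $a_\xi$ with respect to $u$ is prescribed.
\end{remark}

\begin{definition}
A weak solution of (\ref{eq}) is a function $u\in W^{1,q}_\loc(\Omega)$ such that
\begin{equation}\label{weak}
\int_\Omega\big\{a(x,u,Du)\cdot D\varphi+b(x,u,Du)\varphi\big\}\,dx=0
\end{equation}
for every $\varphi\in W^{1,q}(\Omega)$ with compact support.
\end{definition}

The integral is well defined if $u$ is locally bounded, and also, by the Sobolev embedding, under (\ref{A5}), (\ref{A6}). We always write $V:=\jp{Du}$.

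\subsection{Statement of a first regularity result}

\begin{theorem}\label{T1}
Let $2\le p\le q$ and assume (\ref{A1})--(\ref{A6}) with $\tau=\infty$.

(i) If $(n-2)q\le np$, every weak solution of (\ref{eq}) belongs to $W^{1,\infty}_\loc(\Omega)\cap W^{2,2}_\loc(\Omega)$.

(ii) If $(n-2)q>np$, the same is true of every weak solution with $|Du|\in L^{n(q-p)/2}_\loc(\Omega)$.

(iii) Whenever $(n-2)q>np$, there is an equation satisfying (\ref{A1})--(\ref{A6}), with $b_0=0$ and $a,b$ independent of $u$, which has a weak solution that is not locally Lipschitz continuous, although $|Du|\in L^s$ for all $s<n(q-p)/2$.
\end{theorem}

The equation in (iii) satisfies all the assumptions of \cite[Theorem 2.1]{CMM} except (\ref{old}). Hence (\ref{range}) is the exact range for that theorem too.

\subsection{Statement of a second regularity result}

We now allow a Sobolev dependence on $x$, and we also consider solutions which are known to be bounded.

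\begin{theorem}\label{T2}
Let $2\le p\le q$, $n<\tau\le\infty$, and assume (\ref{A1})--(\ref{A4}).

(i) If (\ref{A5}), (\ref{A6}), (\ref{range}) and (\ref{range2}) hold, every weak solution of (\ref{eq}) belongs to $W^{1,\infty}_\loc(\Omega)\cap W^{2,2}_\loc(\Omega)$.

(ii) For locally bounded weak solutions the same conclusion holds under (\ref{range2}) alone, except possibly when $\tau=\infty$ and $q=p+2<n$.

(iii) Whenever (\ref{range2}) fails, there is an equation satisfying (\ref{A1})--(\ref{A6}), with $b=0$ and $a=f_\xi(x,\xi)$ for a smooth function $f$, which has a H\"older continuous weak solution that is not locally Lipschitz continuous.
\end{theorem}

By parts (iii) of the two theorems, both (\ref{range}) and (\ref{range2}) are necessary in Theorem \ref{T2}(i), for all values of $n,p,q,\tau$. Both follow from the bound $\frac qp<1+\frac1n-\frac1\tau$ conjectured in \cite{CMM}. In the case excluded in (ii) there are unbounded solutions (Section \ref{ss:ex1}); we do not know whether the bounded ones are always regular.

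\subsection{The estimates and some particular cases}

\begin{theorem}\label{T3}
Assume (\ref{A1})--(\ref{A4}) and let $u$ be a locally Lipschitz continuous weak solution. Let $\Omega'\Subset\Omega$, $L\ge\|u\|_{L^\infty(\Omega')}$ and $s>s_*$. For all concentric balls $B_\rho\Subset B_R\subset\Omega'$,
\begin{gather}
\|V\|_{L^\infty(B_\rho)}\le c\Big(\frac1{(R-\rho)^n}\int_{B_R}V^s\,dx\Big)^{\frac1{s-s_*}},\label{est1}\\
\int_{B_\rho}V^{p-2}|D^2u|^2\,dx\le\frac c{(R-\rho)^2}\int_{B_R}h^2V^q\,dx.\label{est2}
\end{gather}
The constant $c$ depends only on $n,p,q,\tau,s,m,M_L$, on the diameter of $\Omega'$, and on the norms of $h$ and $b_0$ in $\Omega'$ (and on $s_0$ if $n=2$).
\end{theorem}

Let $\tau=\infty$. If $\frac qp<1+\frac2n$ we may take $s=p$, and the exponent in (\ref{est1}) becomes $\frac2{(n+2)p-nq}$, which is the one obtained for $n>2$ in \cite{M23,CMM}. If $(n-2)q<np$ we may take $s=q$. Under the natural growth $p=q$ every $s>0$ is allowed.

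Finally, \cite[Theorem 2.2]{CMM} concerns solutions in $W^{1,2q-p}_\loc(\Omega)$ when $r$ is replaced by $q$ in the growth conditions, and it requires $\frac qp<1+\frac1{2n}$. Theorem \ref{T1} for the pair $(p,2q-p)$, together with the example of Section \ref{ss:ex1}, shows that the exact range there is $(n-2)q\le(n-1)p$.

\section{Linking lemmas}\label{s:link}

The first lemma turns the assumptions on the derivatives of $a$ into inequalities for $a$.

\begin{lemma}\label{L1}
Let $x\in\Omega'\Subset\Omega$ and $\xi,\zeta\in\R^n$.

(i) Put $\mathcal D=(a(x,u,\xi)-a(x,u,\zeta))\cdot(\xi-\zeta)$ and $W=\jp\xi+\jp\zeta$. Then
\begin{equation}\label{mono}
\mathcal D\ge cW^{p-2}|\xi-\zeta|^2,\qquad |a(x,u,\xi)-a(x,u,\zeta)|\le CW^{\frac{q-2}2}\mathcal D^{\frac12}.
\end{equation}
The first inequality holds for all $u$, the second for $|u|\le L$, with $C$ depending on $M_L$.

(ii) Let $\sigma<1$ and let (\ref{A5}), (\ref{A6}) hold with some $\kappa\ge\frac1{1-\sigma}$. Put $\theta=\kappa p$, $v=1+|u|$ and $\mathcal E=1+(a(x,0,\xi)-a(x,0,0))\cdot\xi$. Then, for all $u$,
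\begin{gather}
\mathcal E\ge c\jp\xi^p,\qquad a(x,u,\xi)\cdot\xi\ge\tfrac12\mathcal E-Cv^\theta,\label{coer}\\
|a(x,u,\xi)|\le C(\mathcal E+v^\theta)^{1-\frac1\theta},\qquad |b(x,u,\xi)|\le C(\mathcal E+v^\theta)^{1-\frac1\theta}+b_0(x).\label{grow}
\end{gather}
\end{lemma}

\begin{proof}
(i) By continuity it suffices to consider almost every $(x,u,\xi,\zeta)$. Then $a(x,u,\xi)-a(x,u,\zeta)=(S+N)\lambda$, where $\lambda=\xi-\zeta$ and $S$, $N$ are the symmetric and antisymmetric parts of $\int_0^1a_\xi(x,u,\zeta+t\lambda)\,dt$. By (\ref{A1}), $\mathcal D=S\lambda\cdot\lambda\ge cW^{p-2}|\lambda|^2$. By (\ref{A2}),
\[
|S\lambda|^2\le|S|\,S\lambda\cdot\lambda\le CW^{q-2}\mathcal D,\qquad |N\lambda|^2\le CW^{q-2}W^{p-2}|\lambda|^2\le CW^{q-2}\mathcal D .
\]

(ii) Part (i) with $u=0$, $\zeta=0$ gives $\mathcal E\ge c\jp\xi^p$ and
\[
|a(x,0,\xi)|+\jp\xi^{r-1}\le C\mathcal E^{\frac{r-1}p}\le C\mathcal E^{1-\frac1\theta},
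\]
because $\frac{q-2}{2p}+\frac12=\frac{r-1}p=1-\frac{1-\sigma}p$. Let $U=v^\kappa$, so that $U^p=v^\theta$ and $|u|\le U^{1-\sigma}$. By (\ref{A5}) and Young's inequality, for every $\varepsilon>0$,
\[
|a(x,u,\xi)-a(x,0,\xi)|\le MU^{1-\sigma}\jp\xi^{p-2+\sigma}+MU^{p-1}\le\varepsilon\jp\xi^{p-1}+C_\varepsilon U^{p-1}.
\]
These two estimates and (\ref{A6}) give (\ref{grow}). The last one, with $\varepsilon$ small, gives (\ref{coer}).
\end{proof}

We shall use the following standard fact \cite[Lemma 6.1]{Giu}. If $\Phi\ge0$ is bounded on $[\rho,R]$, $A\ge0$, $N>0$, then
\begin{equation}\label{iter}
\begin{gathered}
\Phi(\rho_1)\le\tfrac12\Phi(\rho_2)+A(\rho_2-\rho_1)^{-N}\quad\text{for all }\rho\le\rho_1<\rho_2\le R\\
\Longrightarrow\quad\Phi(\rho)\le c(N)A(R-\rho)^{-N}.
\end{gathered}
\end{equation}
The next lemma deals with critical potentials. The choice of $\eta$ in its proof follows the idea of \cite{BS2}.

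\begin{lemma}\label{L2}
Let $2\le\ell<n$, $\theta\ge\ell$ and $0\le P\in L^{n/\ell}(B_R)$. Let $0\le Y\in W^{1,\ell}(B_R)$ satisfy
\begin{equation}\label{crit}
\int\eta^\theta|DY|^\ell\,dx\le K\int(\eta^\theta+|D\eta|^\theta)PY^\ell\,dx
\end{equation}
for all Lipschitz functions $0\le\eta\le1$ vanishing outside $B_R$. Then
\[
\|Y\|_{L^{n\ell/(n-\ell)}(B_{R/2})}\le C\|Y\|_{L^\ell(B_R)},
\]
where $C$ depends on $n,\ell,\theta,K,R$ and the function $P$, but not on $Y$.
\end{lemma}

\begin{proof}
Put $\ell^*=\frac{n\ell}{n-\ell}$, $\Phi(\rho)=\int_{B_\rho}(|DY|^\ell+Y^\ell)$ and $A=\int_{B_R}Y^\ell$. Let $\frac R2\le\rho_1<\rho_2\le R$ and $d=\rho_2-\rho_1$. Let $T$ be the set of those $t\in(\rho_1,\rho_2)$ for which $Y\in W^{1,\ell}(\partial B_t)$ and
\[
\int_{\partial B_t}(|DY|^\ell+Y^\ell)\le\frac{4\Phi(\rho_2)}d,\quad \int_{\partial B_t}Y^\ell\le\frac{4A}d,\quad\int_{\partial B_t}P^{\frac n\ell}\le\frac4d\int_{B_R}P^{\frac n\ell}.
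\]
By Chebyshev's inequality $|T|\ge d/4$. The Gagliardo--Nirenberg inequality in dimension $n-1$ gives
\[
\|Y\|_{L^{\ell^*}(\partial B_t)}\le C\|Y\|_{W^{1,\ell}(\partial B_t)}^{1-1/n}\|Y\|_{L^\ell(\partial B_t)}^{1/n}.
\]
We choose $\eta(x)=|T\cap(|x|,\infty)|/|T|$. It equals $1$ on $B_{\rho_1}$, vanishes outside $B_{\rho_2}$, and $|D\eta|\le\frac4d\mathbf 1_{\{|x|\in T\}}$. By H\"older's inequality on each sphere,
\[
\int|D\eta|^\theta PY^\ell\le Cd^{-\theta-\ell/n}\,\Phi(\rho_2)^{1-1/n}A^{1/n}.
\]
By the Sobolev inequality, for every $j>0$,
\[
\int\eta^\theta PY^\ell\le C\|(P-j)_+\|_{L^{n/\ell}(B_R)}\Phi(\rho_2)+jA .
\]
We fix $j$ large. Then (\ref{crit}) and Young's inequality give $\Phi(\rho_1)\le\frac12\Phi(\rho_2)+Cd^{-n\theta-\ell}A$. We conclude by (\ref{iter}) and the Sobolev inequality.
\end{proof}

The last lemma is a form of the level set estimate of Stampacchia \cite{St} and Talenti \cite{Ta}. For a ball $B$, $F\in L^2(B)$ and $\omega>0$ we put $\omega_j=2^{-j}\omega$ and
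\[
\mathcal P(F,\omega)=\sum_{j\ge0}\omega_j^{\frac1n-\frac12}\sup_{S\subset B,\ |S|\le\omega_j}\|F\|_{L^2(S)},\qquad\mathcal P(F,0)=0 .
\]
This quantity is subadditive in $F$.

\begin{lemma}\label{L3}
Let $w\in W^{1,2}_0(B)$, $k_0\ge0$ and $\omega=|\{w>k_0\}|$. If
\[
\int_{\{w>k\}}|Dw|^2\,dx\le\int_{\{w>k\}}F^2\,dx\qquad\text{for all }k\ge k_0,
\]
then $w\le k_0+c(n)\mathcal P(F,\omega)$ a.e. Moreover $\mathcal P(F,\omega)\le c(n,s)\,\omega^{\frac1n-\frac1s}\|F\|_{L^s}$ for $n<s\le\infty$, and $\mathcal P(F,\omega)\le c(n)\|F\|_{n,1}$ if $n\ge3$.
\end{lemma}

\begin{proof}
Let $\omega>0$, and let $k_j$ be the least $k\ge k_0$ with $|\{w>k\}|\le\omega_j$. If $k_{j+1}>k_j$, then $|\{w\ge k_{j+1}\}|\ge\omega_{j+1}$. The embedding $W_0^{1,1}\subset L^{n/(n-1)}$, applied to $(w-k_j)_+$, gives
\[
(k_{j+1}-k_j)\,\omega_{j+1}^{1-1/n}\le c\int_{\{w>k_j\}}|Dw|\le c\,\omega_j^{1/2}\|F\|_{L^2(\{w>k_j\})}.
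\]
Summing over $j$ proves the first claim. The second is H\"older's inequality. For the third, the supremum in the definition of $\mathcal P$ is at most $(\int_0^{\omega_j}(F^*)^2)^{1/2}\le\sum_{i>j}\omega_i^{1/2}F^*(\omega_i)$. Since $\frac1n<\frac12$, exchanging the sums gives $\mathcal P\le c\sum_i\omega_i^{1/n}F^*(\omega_i)\le c\|F\|_{n,1}$.
\end{proof}

\section{Local boundedness}\label{s:bdd}

\subsection{Statement of the local boundedness result}

\begin{theorem}\label{TB}
Assume (\ref{A1}), (\ref{A2}), (\ref{A5}), (\ref{A6}). Every weak solution with $V^{n\sigma}\in L^1_\loc(\Omega)$ is locally bounded. In particular, under (\ref{range}) every weak solution is locally bounded.
\end{theorem}

Put $\bar q=\max\{q,n\sigma\}$, so that $u\in W^{1,\bar q}_\loc(\Omega)$. If $\bar q>n$ there is nothing to prove. We therefore assume $\bar q\le n$, whence $\sigma\le1$. Conditions (\ref{A5}), (\ref{A6}) persist when $\kappa$ is increased. If $\bar q<n$ we take $\kappa=\frac n{n-\bar q}\ge\frac1{1-\sigma}$. If $\bar q=n$ and $\sigma<1$ we also take $\kappa\ge\frac1{1-\sigma}$. As before $\theta=\kappa p$ and $v=1+|u|$, and $\mathcal E$ is evaluated at $\xi=Du(x)$.

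\subsection{The Caccioppoli inequality and higher summability}

\begin{proposition}\label{Pv}
We have $v\in L^s_\loc(\Omega)$ for every $s<\infty$.
\end{proposition}

\begin{proof}
If $\bar q=n$ this is the Sobolev embedding. Let $\bar q<n$, $B_R\Subset\Omega$, $\gamma\ge0$, $k\ge1$ and $v_k=\min\{v,k\}$. The Lipschitz function $g(u)=uv_k^\gamma$ satisfies $v_k^\gamma\le g'(u)\le(1+\gamma)v_k^\gamma$. We test (\ref{weak}) with $\eta^\theta g(u)$, where $\eta$ is as in Lemma \ref{L2}. By (\ref{coer}) and (\ref{grow}),
\begin{align*}
\frac12\int\eta^\theta v_k^\gamma\mathcal E\le{}& C\int v_k^\gamma\big[\eta^\theta(\mathcal E+v^\theta)\big]^{1-\frac1\theta}(\eta+|D\eta|)v\\
&+C(1+\gamma)\int\eta^\theta v_k^\gamma(v^\theta+b_0v).
\end{align*}
By Young's inequality, with $C_\gamma$ independent of $k$,
\[
\int\eta^\theta v_k^\gamma|Du|^p\le C_\gamma\int(\eta^\theta+|D\eta|^\theta)(v^{\theta-p}+b_0)\,v^pv_k^\gamma .
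\]
Thus $Y=vv_k^{\gamma/p}$ satisfies (\ref{crit}) with $\ell=p$ and $P=v^{\theta-p}+b_0$. We have $P\in L^{n/p}(B_R)$, since $(\theta-p)\frac np=\frac{n\bar q}{n-\bar q}$. We apply Lemma \ref{L2} and let $k\to\infty$. This shows that $v\in L^{p+\gamma}_\loc$ implies $v\in L^{(p+\gamma)n/(n-p)}_\loc$. Iterating from $\gamma=0$ we reach every finite exponent.
\end{proof}

\subsection{Proof of the local boundedness result}

\begin{proof}[Proof of Theorem \ref{TB}]
The function $-u$ solves an equation with the same properties, so it suffices to bound $u$ from above.

\emph{The case $\sigma<1$.} Let $B\Subset\Omega$ be a ball, $\eta\in C^1_0(B)$, $0\le\eta\le1$, and $k\ge1$. We test with $(\eta u-k)_+$. With $A_k=\{\eta u>k\}$, (\ref{coer}) and (\ref{grow}) give
\[
\int_{A_k}\eta\,\mathcal E\le C\int_{A_k}\big(\mathcal E^{1-\frac1\theta}v+v^\theta+b_0v\big),
\]
where $C$ depends on $\eta$ but not on $k$. On $A_k$ we have $\eta^{-1}\le v$, so that $\mathcal E^{1-1/\theta}v\le\varepsilon\eta\mathcal E+C_\varepsilon v^{2\theta}$. Therefore
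\[
\int_{A_k}|D(\eta u)|^2\le C\int_{A_k}(\eta\mathcal E+v^2)\le\int_{A_k}F^2,\qquad F^2=C(v^{2\theta}+b_0v).
\]
By Proposition \ref{Pv}, $F\in L^s(B)$ for all $s<2n$. By Lemma \ref{L3}, $\eta u$ is bounded from above.

\emph{The case $\sigma=1$.} Now $p+2=q\le n$, $r-1=p$ and $u\in W^{1,n}_\loc(\Omega)$. Around each point there is a ball $B\Subset\Omega$ such that the trace of $u$ belongs to $W^{1,n}(\partial B)\subset L^\infty(\partial B)$. For large $k$ the function $(u-k)_+\mathbf 1_B$ is then a test function. By (\ref{A5}), $|a(x,u,0)|\le Cv^{\kappa(p-1)}$, so the first inequality in (\ref{mono}) gives $a(x,u,Du)\cdot Du\ge cV^p-Cv^\theta$. With $A_k=B\cap\{u>k\}$ we obtain from (\ref{A6})
\[
c\int_{A_k}V^p\le M\int_{A_k}V^p(u-k)+C\int_{A_k}(v^\theta+b_0v).
\]
By the H\"older and Sobolev inequalities,
\[
\int_{A_k}V^p(u-k)\le\|V\|_{L^n(A_k)}\|V\|^{p-1}_{L^p(A_k)}\|u-k\|_{L^{\frac{np}{n-p}}(A_k)}\le C\|V\|_{L^n(A_k)}\int_{A_k}V^p .
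\]
If $k_0$ is large, this term can be absorbed for all $k\ge k_0$. Lemma \ref{L3} then applies to $(u-k_0)_+$, with the same $F$ as before.
\end{proof}

\section{Local Lipschitz continuity and higher differentiability}\label{s:lip}

In this section (\ref{A1})--(\ref{A4}) hold and $u$ is a locally bounded weak solution. We fix $\Omega'\Subset\Omega$ and $L\ge\|u\|_{L^\infty(\Omega')}$. Unless otherwise stated, $\eta\in C^1_0(\Omega')$ and $0\le\eta\le1$. Constants $c,C$ depend only on $n,p,q,\tau,m,M_L$. Constants $K$ may also depend on $u$, on the data and on the cut-off functions, but never on the small parameter $t$ or on the levels $k,\lambda$. We write $b$ for $b(x,u,Du)$. By (\ref{A4}),
\begin{equation}\label{bint}
b^2V^{2-p}+|b|V\le C(V^q+b_0^2)\in L^1(\Omega').
\end{equation}
For $Z(\xi)=\jp\xi^{\frac{p-2}2}\xi$ we use the elementary inequalities
\begin{equation}\label{Z}
c\,|Z(\xi)-Z(\zeta)|^2\le(\jp\xi+\jp\zeta)^{p-2}|\xi-\zeta|^2\le C|Z(\xi)-Z(\zeta)|^2 .
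\end{equation}

\subsection{The mollified solution}

Fix a radially nonincreasing function $\phi\ge0$ with $\int\phi=1$ and $\sqrt\phi\in C_0^\infty(B_1)$. Put $\phi_t=t^{-n}\phi(\cdot/t)$ and $[f]_z=\int\phi_t(x-z)f(x)\,dx$. For $s\ge1$ we have the weighted Poincar\'e inequality
\begin{equation}\label{poin}
\big[\,|f-[f]_z|^s\,\big]_z\le c(n,s)\,t^s\,\big[\,|Df|^s\,\big]_z .
\end{equation}
Indeed, the usual proof by integration along segments applies, because $\phi(x)\phi(y)\le\phi(0)\phi(x')$ for every $x'$ between $x$ and $y$. We define
\begin{gather*}
u_t(z)=[u]_z,\qquad V_t=\jp{Du_t},\qquad h_t(z)=\Big(\frac1{|B_t|}\int_{B_t(z)}h^2\,dx\Big)^{\frac12},\\
e_t(z)=t^{-2}\big[(V+V_t(z))^{p-2}|Du-Du_t(z)|^2\big]_z .
\end{gather*}
We have $D^2u_t(z)=-\int D\phi_t(x-z)\otimes(Du(x)-Du_t(z))\,dx$, and $|D\phi|\le C\sqrt\phi$. Hence the Cauchy--Schwarz inequality gives
\begin{equation}\label{D2}
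|D(Z(Du_t))|^2+|D(V_t^{p/2})|^2\le CV_t^{p-2}|D^2u_t|^2\le Ce_t .
\end{equation}
The point of the next estimate is that $h_t$ multiplies only the \emph{mollified} gradient.

\begin{proposition}\label{Pm}
For all sufficiently small $t>0$,
\begin{equation}\label{moll}
\int\eta^2e_t\,dz\le C\int\eta^2h_t^2V_t^q\,dz+K .
\end{equation}
\end{proposition}

\begin{proof}
\textit{Step 1. The test function.} Let $d\nu=\phi_t(x-z)\,dx\,dz$. In integrals with respect to $\nu$, the functions $u,Du,V,b$ are evaluated at $x$, and $\eta,u_t,Du_t,V_t$ at $z$. We test with
\[
\varphi(x)=\int\eta^2(z)\,\phi_t(x-z)\,(u(x)-u_t(z))\,dz ,
\]
which belongs to $W^{1,q}$ and has compact support in $\Omega'$. An integration by parts in $z$ gives
\[
D\varphi(x)=\int\phi_t(x-z)\big\{\eta^2(Du-Du_t)+2\eta D\eta\,(u-u_t)\big\}\,dz .
\]
For fixed $z$ the expression in braces has mean $[\,\cdot\,]_z$ equal to zero. We may therefore subtract from $a(x,u,Du)$ any vector $\bar a(z)$. We take for $\bar a(z)$ the average of $a(\cdot,u_t(z),Du_t(z))$ over $B_t(z)$, and we put
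\[
X=a(x,u,Du)-a(x,u,Du_t),\qquad E=a(x,u,Du_t)-\bar a(z).
\]
Then (\ref{weak}) becomes
\begin{equation}\label{id}
\int(X+E)\cdot\big\{\eta^2(Du-Du_t)+2\eta D\eta\,(u-u_t)\big\}\,d\nu=-\int\eta^2b\,(u-u_t)\,d\nu=:J .
\end{equation}

\textit{Step 2. Estimate of the principal part.} Let $W=V+V_t$ and $\mathcal D=X\cdot(Du-Du_t)\le CW^q$. From (\ref{id}), (\ref{mono}) and Young's inequality,
\[
\frac12\int\eta^2\mathcal D\,d\nu\le C\int\eta^2|E|^2V_t^{2-p}\,d\nu+C\int|D\eta|^2W^{q-2}|u-u_t|^2\,d\nu+J .
\]
By the bound on $a_u$ in (\ref{A2}), and by (\ref{A3}) with the Poincar\'e inequality in $B_t(z)$,
\[
[\,|E|^2\,]_z\le CV_t^{2r-4}\big[\,|u-u_t(z)|^2\,\big]_z+Ct^2h_t^2V_t^{2r-2}.
\]
By H\"older's inequality and (\ref{poin}) with $s=q$, the integral of $W^{q-2}|u-u_t|^2$ over $\{z\in\supp\eta\}$ is at most $Kt^2$. Since $2r-p=q$, we obtain
\begin{equation}\label{princ}
\frac12\int\eta^2\mathcal D\,d\nu\le Ct^2\int\eta^2h_t^2V_t^q\,dz+Kt^2+J .
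\end{equation}

\textit{Step 3. Estimate of the right hand side $b$.} We write $u-u_t=Du\cdot(x-z)+Q$, where
\[
Q=\big\{u-u_t-Du_t\cdot(x-z)\big\}+(Du_t-Du)\cdot(x-z).
\]
Since $\phi$ is even, $|\int\eta^2(z)\phi_t(x-z)(x-z)\,dz|\le Kt^2$. Hence, by (\ref{bint}), the term $Du\cdot(x-z)$ contributes at most $Kt^2$ to $J$.

The term in braces has mean zero and $x$-gradient $Du-Du_t$. Thus (\ref{poin}) gives $[\,|Q|^s]_z\le Ct^s[\,|Du-Du_t|^s]_z$ for $s=2$ and $s=p$. Since $V^{p-2}\le C(V_t^{p-2}+|Du-Du_t|^{p-2})$, H\"older's inequality yields
\[
[V^{p-2}Q^2]_z\le Ct^2\big[V_t^{p-2}|Du-Du_t|^2+|Du-Du_t|^p\big]_z\le Ct^2[\mathcal D]_z .
\]
By the Cauchy--Schwarz inequality and (\ref{bint}), we conclude that
\[
J\le Kt^2+Kt\Big(\int\eta^2\mathcal D\,d\nu\Big)^{1/2}\le Kt^2+\frac14\int\eta^2\mathcal D\,d\nu .
\]
We insert this in (\ref{princ}) and use $t^2e_t\le C[\mathcal D]_z$.
\end{proof}

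\subsection{The Caccioppoli inequalities for the gradient}

Put $q_\tau=\frac{q\tau}{\tau-2}$, with $q_\infty=q$.

\begin{proposition}\label{Pc}
Assume $V\in L^{q_\tau}_\loc(\Omega)$. Then $Z(Du)\in W^{1,2}_\loc(\Omega)$ and $u\in W^{2,2}_\loc(\Omega)$. Let $w=\pm u_{x_i}$. For $\gamma\ge0$, $k\ge1$ and every Lipschitz function $0\le\eta\le1$ with compact support in $\Omega'$,
\begin{equation}\label{C1}
\begin{split}
&\int\eta^2V^{p-2}\min\{\jp w,k\}^\gamma|Dw|^2\\
&\qquad\le C\int\big\{(\eta^2h^2+|D\eta|^2)V^q+\eta^2b_0^2\big\}\min\{V,k\}^\gamma .
\end{split}
\end{equation}
For $k\ge0$ and $\eta\in C_0^1(\Omega')$, $0\le\eta\le1$,
\begin{equation}\label{C2}
\int_{\{\eta w>k\}}V^{p-2}|D(\eta w)|^2\le C\int_{\{\eta w>k\}}\big\{(h^2+|D\eta|^2)V^q+b_0^2\big\}.
\end{equation}
\end{proposition}

\begin{proof}
By H\"older's inequality the right hand side of (\ref{moll}) is bounded as $t\to0$. By (\ref{D2}), $Z(Du)\in W^{1,2}_\loc$ and $u\in W^{2,2}_\loc$.

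Let $\Gamma(x,y)\in C^1(\Omega'\times\R)$ and $\chi(x,y)\in C(\Omega'\times\R)$ vanish for $x$ outside a compact subset of $\Omega'$, and assume
\[
0\le\Gamma_y\le K,\qquad|\Gamma_x|\le\chi\sqrt{\Gamma_y},\qquad0\le\chi\le K(1+|y|).
\]
We claim that, with $\Gamma_y$ and $\chi$ evaluated at $(x,w(x))$,
\begin{equation}\label{C0}
\int\Gamma_yV^{p-2}|Dw|^2\le C\int\Gamma_y\,(h^2V^q+b_0^2)+C\int\chi^2V^{q-2}.
\end{equation}

\textit{Step 1. Difference quotients.} Let $e=\pm e_i$, so that $w=\partial_eu$, and let $x'=x+te$. Put
\[
w^t=\frac{u(x')-u(x)}t,\qquad\varphi^t=\Gamma(x,w^t),\qquad\psi^t=\frac{\varphi^t(x)-\varphi^t(x-te)}t .
\]
Testing with $\psi^t$ gives $\int(X+E)\cdot(\Gamma_yDw^t+\Gamma_x)=\int b\,\psi^t$, where
\begin{align*}
tX&=a(x',u(x'),Du(x'))-a(x',u(x'),Du(x)),\\
tE&=a(x',u(x'),Du(x))-a(x,u(x),Du(x)).
\end{align*}
By (\ref{A2}), (\ref{A3}) and Morrey's inequality, $|E|\le C(|w^t|V^{r-2}+\tilde h_tV^{r-1})$. Here $\tilde h_t(x)^\tau$ is the average of $h^\tau$ over $B_{2t}(x)$, and $\tilde h_t=1$ if $\tau=\infty$. With $W=V(x)+V(x')$, (\ref{mono}) and Young's inequality give
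\begin{equation}\label{dq}
c\int\Gamma_yV^{p-2}|Dw^t|^2\le C\int\Big\{\Gamma_y\big(|w^t|^2V^{q-2}+\tilde h_t^2V^q\big)+\chi^2W^{q-2}\Big\}+\int b\,\psi^t ,
\end{equation}
where $\Gamma_y$ and $\chi$ are evaluated at $(x,w^t)$. As $t\to0$ we have, locally, $w^t\to w$ in $W^{1,2}\cap L^q$, $W\to2V$ in $L^q$ and $\tilde h_t\to h$ in $L^\tau$. Along a subsequence we can use Fatou's lemma on the left, and Vitali's theorem in the first integral on the right.

\textit{Step 2. The term with $b$.} We have
\[
|\psi^t(x)|\le K(1+|w^t(x)|)+Kt^{-1}|w^t(x)-w^t(x-te)|
\]
and $w^t(x)-w^t(x-te)=\int_0^1\{w(x+ste)-w(x-ste)\}\,ds$. Adding and subtracting $w(x)$ and using (\ref{Z}), we get
\[
V(x)^{\frac{p-2}2}|w^t(x)-w^t(x-te)|\le C\int_{-1}^1|Z(Du(x+ste))-Z(Du(x))|\,ds .
\]
Hence $\psi^t$ is bounded in $L^2(V^{p-2}dx)$. It converges weakly in that space to its distributional limit $\partial_e(\Gamma(x,w))$. By (\ref{bint}),
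\[
\lim_{t\to0}\int b\,\psi^t\le\int|b|\big(\Gamma_y|Dw|+\chi\sqrt{\Gamma_y}\big).
\]
The left hand side of (\ref{C0}) is finite. Thus (\ref{C0}) follows from (\ref{dq}), Young's inequality and (\ref{bint}).

\textit{Step 3. Choice of $\Gamma$.} Let $g(y)=\int_0^y\min\{\jp s,k\}^\gamma ds$, so that $|g|\le|y|g'$. The choice $\Gamma=\eta^2g(y)$, $\chi=2|D\eta||y|\sqrt{g'(y)}$ gives (\ref{C1}) for $\eta\in C^1_0$. By mollification it holds for Lipschitz $\eta$.

Next let $g\in C^1(\R)$ be convex and zero on $(-\infty,k]$, with $g'\le1$. Again $|g|\le|y|g'$, and we may take $\Gamma=\eta\,g(\eta y)$, $\chi=2|D\eta||y|\sqrt{g'(\eta y)}$. Letting $g'$ increase to $\mathbf 1_{(k,\infty)}$ we obtain (\ref{C2}).
\end{proof}

\subsection{From the critical summability to Lipschitz continuity}

By the definition of $s_*$ and H\"older's inequality, $V^{s_*}\in L^1_\loc$ implies $hV^\sigma\in L^n_\loc$.

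\begin{proposition}\label{Pl}
If $V^{s_*}\in L^1_\loc(\Omega)$, then $u\in W^{1,\infty}_\loc(\Omega)\cap W^{2,2}_\loc(\Omega)$.
\end{proposition}

\begin{proof}
\textit{Step 1: $V\in L^{q_\tau}_\loc$.} We may assume $\tau<\infty$. Let $B_{2R}\subset\Omega'$ with $|B_{2R}|\le1$, let $\supp\eta\subset B_R$ and $\bar s=\max\{q,s_*\}$. For $t<R$ the function $H_t=h_tV_t^\sigma$ satisfies
\[
\|H_t\|_{L^n(B_R)}\le\|h\|_{L^\tau(B_{2R})}\|V\|^\sigma_{L^{\bar s}(B_{2R})}=:\varepsilon_R ,
\]
and $\varepsilon_R\to0$ as $R\to0$. With $Y_t=\eta V_t^{p/2}$, inequality (\ref{moll}) reads
\begin{equation}\label{moll2}
\int\eta^2e_t\le C\int H_t^2Y_t^2+K .
\end{equation}

Let $n\ge3$ and $2^*=\frac{2n}{n-2}$. By the Sobolev inequality, (\ref{D2}) and (\ref{moll2}),
\[
\|Y_t\|_{L^{2^*}}^2\le C\varepsilon_R^2\|Y_t\|_{L^{2^*}}^2+K .
\]
We choose $R$ small, absorb and let $t\to0$. This gives $V^{p/2}\in L^{2^*}_\loc$. Since $V^\sigma\in L_\loc^{n\tau/(\tau-n)}$, we get $V^{q/2}=V^\sigma V^{p/2}\in L_\loc^{2\tau/(\tau-2)}$, as claimed.

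Let $n=2$. Put $Y=\eta V^{p/2}$ and $\Psi(\lambda)=\int(Y-\lambda)_+^2$. We may assume $\Psi(\lambda)>0$ for all $\lambda$, since otherwise $Y$ is bounded. For large $\lambda$ we choose $t=\Psi(\lambda)^{1/2}/\lambda$. By the inequalities of Jensen and Cauchy--Schwarz, for $z\in B_R$,
\[
Y_t(z)\le[Y]_z+Kt\,[V^{p/2}]_z\le\lambda+Ct^{-1}\Psi(\lambda)^{1/2}+K\le C_0\lambda ,
\]
where $C_0>1$ depends only on $\phi$. Therefore, if $x\in B_R$ and $|x-z|<t$,
\[
(Y(x)-C_0\lambda)_+\le\eta(z)\,|V^{p/2}(x)-V_t^{p/2}(z)|+KtV^{p/2}(x).
\]
We square, integrate with respect to $\nu$, and use (\ref{moll2}):
\[
\Psi(C_0\lambda)\le Ct^2\int\eta^2e_t+Kt^2\le t^2(C\varepsilon_R^2\lambda^2+K)=(C\varepsilon_R^2+K\lambda^{-2})\Psi(\lambda).
\]
Given $s<\infty$, we choose $R$ so that the last factor in parentheses is at most $C_0^{-s}$ for large $\lambda$. Then $\Psi(\lambda)=O(\lambda^{-s})$ and $Y\in L^s$. Thus $V$ has every finite local summability.

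\textit{Step 2: $V\in L^s_\loc$ for all $s<\infty$.} Proposition \ref{Pc} is now available. If $n=2$, the claim follows from $Z(Du)\in W^{1,2}_\loc$. Let $n\ge3$ and put
\[
y=\max_i\jp{u_{x_i}},\qquad Y=y^{p/2}\min\{y,k\}^{\gamma/2}\in W^{1,2}_\loc .
\]
Then $y\le V\le\sqrt n\,y$ and, almost everywhere,
\[
|DY|^2\le C_\gamma\sum_iV^{p-2}\min\{\jp{u_{x_i}},k\}^\gamma|Du_{x_i}|^2 .
\]
By (\ref{C1}), $Y$ satisfies (\ref{crit}) with $\ell=\theta=2$, with $P=h^2V^{2\sigma}+b_0^2\in L^{n/2}_\loc$, and with a constant independent of $k$. We apply Lemma \ref{L2} and let $k\to\infty$. Thus $V\in L^{p+\gamma}_\loc$ implies $V\in L^{(p+\gamma)n/(n-2)}_\loc$, and we iterate.

\textit{Step 3: $V\in L^\infty_\loc$.} Let $\eta$ be supported in a ball $B\subset\Omega'$. Since $V^{p-2}\ge1$, (\ref{C2}) shows that $\eta w$ satisfies the hypothesis of Lemma \ref{L3} with
\[
F=C(h+|D\eta|)V^{q/2}+Cb_0 .
\]
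By Step 2 the first term belongs to $L^s(B)$ for $n<s<\tau$. Hence $\mathcal P(F,\omega)<\infty$, and $\eta w$ is bounded from above for each $w=\pm u_{x_i}$.
\end{proof}

\subsection{Reaching the critical summability when $s_*>q$}

We put
\[
\mu:=\min\Big\{1,\frac{n-1}{p-1}\Big\},\qquad\text{so that (\ref{range2}) reads}\quad s_*\le\max\Big\{q,\frac n\mu\Big\}.
\]
The next lemma uses a truncation familiar from equations with measure data \cite{BG}.

\begin{lemma}\label{Lh}
Let $\Omega''\Subset\Omega'$. Then $\osc_{B_\rho}u\le K\rho^{1-\mu}$ for every ball $B_\rho\subset\Omega''$.
\end{lemma}

\begin{proof}
If $p\le n$, then $\mu=1$ and this is the boundedness of $u$. Let $p>n$ and $\eta=1$ on $\Omega''$. Put $k=\inf_{B_\rho}u$, $\delta=\osc_{B_\rho}u$, $T=\min\{(u-k)_+,\delta\}$ and $S=\{k<u<k+\delta\}$. On $S\cap\Omega'$, by (\ref{mono}) and (\ref{A2}),
\[
c|Du|^p\le\big(a(x,u,Du)-a(x,k,0)\big)\cdot Du+M_L\delta|Du| .
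\]
We multiply by $\eta$ and integrate over $S$. We use (\ref{weak}) with $\varphi=\eta T$, and we integrate by parts in the term containing $a(x,k,0)$. This gives
\[
c\int_S\eta|Du|^p\le\int T\big\{\dv(\eta\,a(x,k,0))-a(x,u,Du)\cdot D\eta-b\eta\big\}+K\delta\le K\delta .
\]
Since $Du=0$ a.e.\ in $B_\rho\setminus S$, Morrey's inequality yields
\[
\delta^p\le C\rho^{p-n}\int_{B_\rho}|Du|^p\le K\rho^{p-n}\delta .
\]
Finally $\frac{p-n}{p-1}=1-\mu$.
\end{proof}

\begin{proposition}\label{Pi}
If $q<s_*\le n/\mu$ and $\mu\sigma<1$, then $V\in L^{n/\mu}_\loc(\Omega)$.
\end{proposition}

\begin{proof}
We have $0<\mu\sigma\le1-n/\tau$. Decreasing $\tau$ if necessary, we may assume $\tau=\frac n{1-\mu\sigma}\in(n,\infty)$. Let $\supp\eta\subset\Omega''\Subset\Omega'$, and let $\mathcal M$ be the Hardy--Littlewood maximal operator.

\textit{Step 1. Interpolation.} We claim that, for small $t$,
\begin{equation}\label{interp}
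\int\eta^2\big(e_t+V_t^{p+2/\mu}\big)\le K\int\eta^2h_t^\ell+K,\qquad\ell:=\frac{\mu p+2}{1-\mu\sigma}=\frac{(\mu p+2)\tau}n .
\end{equation}
Let $z\in\supp\eta$. The oscillation bound of Lemma \ref{Lh} passes to $u_t$. By the divergence theorem, for small $\rho$ the average of $Du_t$ over $B_\rho(z)$ has modulus at most $K_0\rho^{-\mu}$. If $V_t(z)$ exceeds a suitable constant $K$, we can choose $\rho$ so that $K_0\rho^{-\mu}=\frac12|Du_t(z)|$. Then the average of $|Du_t-Du_t(z)|$ over $B_\rho(z)$ is at least $\frac14V_t(z)$. With $Z_t=Z(Du_t)$, (\ref{Z}) gives
\begin{align*}
\eta(z)V_t(z)^{p/2}&\le\frac C{|B_\rho|}\int_{B_\rho(z)}\big\{|\eta Z_t-(\eta Z_t)(z)|+K\rho|Z_t|\big\}\\
&\le K\rho\,\mathcal M\big(|D(\eta Z_t)|+|Z_t|\mathbf 1_{\Omega''}\big)(z).
\end{align*}
Since $\rho\le KV_t(z)^{-1/\mu}$, the maximal theorem in $L^2$ and (\ref{D2}) give
\[
\int\eta^2V_t^{p+2/\mu}\le K\int\eta^2e_t+K .
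\]
We combine this with (\ref{moll}). As $q<p+2/\mu$, Young's inequality gives $h_t^2V_t^q\le\varepsilon V_t^{p+2/\mu}+C_\varepsilon h_t^\ell$, and (\ref{interp}) follows.

\textit{Step 2. The case $\mu p+2>n$.} Let $\eta=1$ near the closure of a ball $B$. By Lemma \ref{Lh}, $V_t\le K_1t^{-\mu}$ on $\supp\eta$. If $V(x)>2K_1t^{-\mu}$, then $|Du(x)-Du_t(z)|\ge\frac12V(x)$ for $z\in\supp\eta$. Hence, for $t$ smaller than some $t_0$,
\[
\int_{B\cap\{V>2K_1t^{-\mu}\}}V^p\le4t^2\int\eta^2e_t\le Kt^2\Big(1+\int\eta^2h_t^\ell\Big).
\]
We multiply by $t^{\mu p-n-1}$ and integrate over $(0,t_0)$. By Fubini's theorem,
\[
\int_BV^{n/\mu}\le K+K\int\eta^2\int_0^{t_0}t^{\mu p+1-n}h_t^\ell\,dt\,dz .
\]
On $\supp\eta$ we have $h_t\le K\min\{h^\sharp,t^{-n/\tau}\}$, where $h^\sharp=(\mathcal M(h^2\mathbf 1_{\Omega'}))^{1/2}\in L^\tau$. Splitting the integral at $t=(h^\sharp)^{-\tau/n}$, as in Hedberg \cite{He}, we find
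\[
\int_0^\infty t^{\mu p+1-n}\min\{h^\sharp,t^{-n/\tau}\}^\ell\,dt=\Big(\frac1{\mu p+2-n}+\frac1n\Big)(h^\sharp)^\tau .
\]
Thus $V\in L^{n/\mu}(B)$.

\textit{Step 3. The case $\mu p+2\le n$.} Here $\mu=1$, because $\mu<1$ implies $\mu p>n-1$. Moreover $\ell\le\tau$, which is equivalent to $q_\tau\le p+2$. Letting $t\to0$ in (\ref{interp}) we get $V\in L^{p+2}_\loc$, so Proposition \ref{Pc} applies.

Let $\gamma=n-p-2\ge0$, $w=u_{x_i}$ and $G=\min\{\jp w,k\}^\gamma$. The function $|w|^pwG$ belongs to $W^{1,1}_\loc\cap L_\loc^{(p+2)/(p+1)}$, and $u\in L_\loc^\infty\cap W_\loc^{1,p+2}$. Hence
\begin{align*}
\int\eta^2|w|^{p+2}G&=-\int u\,\big(\eta^2|w|^pwG\big)_{x_i}\\
&\le K\int\eta|w|^{\frac{p+2}2}G\,\big(\eta V^{\frac{p-2}2}|Dw|+|D\eta|V^{\frac p2}\big).
\end{align*}
We use Young's inequality and (\ref{C1}), and we sum over $i$. With $V_{(k)}=\min\{V,k\}$ and $H=h+|D\eta|/\eta$ on $\{\eta>0\}$, we obtain
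\begin{equation}\label{Ln}
\int\eta^2V^{p+2}V_{(k)}^\gamma\le K+K\int\eta^2\big(H^2V^q+b_0^2\big)V_{(k)}^\gamma .
\end{equation}
Distinguishing whether or not $H^2\le\varepsilon V^{2-2\sigma}$, and whether or not $b_0^2\le\varepsilon V^{p+2}$, we see that
\[
\big(H^2V^q+b_0^2\big)V_{(k)}^\gamma\le2\varepsilon V^{p+2}V_{(k)}^\gamma+C_\varepsilon\big(H^{\frac n{1-\sigma}}+b_0^{\frac{2n}{p+2}}\big).
\]
Recall that $\frac n{1-\sigma}=\tau$. If $\eta$ is the $\tau$-th power of a cut-off function, then $\eta^2H^\tau\in L^1$. We absorb the first term in (\ref{Ln}) and let $k\to\infty$. This gives $\int\eta^2V^n<\infty$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{T1}(i),(ii)]
In both cases $V^{n\sigma}\in L^1_\loc$, and $s_*=n\sigma$. By Theorem \ref{TB} the solution is locally bounded, and Proposition \ref{Pl} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(i),(ii)]
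We start with (ii). If $s_*\le q$ we apply Proposition \ref{Pl}. Otherwise (\ref{range2}) gives $q<s_*\le n/\mu$, so that $\mu\sigma\le1-n/\tau$. If $\mu\sigma<1$, we conclude by Propositions \ref{Pi} and \ref{Pl}.

Suppose $\mu\sigma=1$. Then $\tau=\infty$ and $s_*=n\sigma$. If $\mu<1$, then $(n-2)\sigma=\frac{(n-2)(p-1)}{n-1}<p$, that is $s_*<q$, a contradiction. If $\mu=1$, then $q=p+2<n$, which is the excluded case.

The excluded case violates (\ref{range}). Hence (i) follows from (ii) and Theorem \ref{TB}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
In this proof $C$ has the dependence indicated in the statement. Estimate (\ref{est2}) follows from (\ref{C1}) with $\gamma=0$, because $\int_{B_R}b_0^2\le CR^{n-2}\le C(R-\rho)^{-2}|B_R|$.

To prove (\ref{est1}), let $\rho\le\rho_1<\rho_2\le R$ and put
\[
d=\rho_2-\rho_1,\qquad\Lambda=\|V\|_{L^\infty(B_{\rho_2})}\ge1,\qquad I=\int_{B_R}V^s,\qquad k_0=\frac\Lambda{4\sqrt n}.
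\]
Let $\eta\in C^1_0(B_{\rho_2})$ be equal to $1$ on $B_{\rho_1}$, with $|D\eta|\le2/d$, and let $w=\pm u_{x_i}$. On $\{\eta w>k_0\}$ we have $k_0\le V\le\Lambda$, so this set has measure $\omega\le C\Lambda^{-s}I$. By (\ref{C2}), Lemma \ref{L3} applies to $\eta w$ with $F=C\Lambda^{1+\sigma}(h+d^{-1})+Cb_0$. Therefore
\[
\|V\|_{L^\infty(B_{\rho_1})}\le\frac\Lambda4+C+C\Lambda^{1+\sigma}\big(\omega^{\frac1n-\frac1\tau}+d^{-1}\omega^{\frac1n}\big)\le\frac\Lambda4+C+C\Lambda\big(\vartheta^{\frac1n-\frac1\tau}+\vartheta^{\frac1n}\big),
\]
where $\vartheta=\Lambda^{s_*-s}d^{-n}I$. Here we used $\sigma=s_*(\frac1n-\frac1\tau)\le s_*/n$. Either $\vartheta$ is so small that the last term is at most $\Lambda/4$, or $\Lambda\le C(d^{-n}I)^{1/(s-s_*)}$. Since $d^{-n}I\ge|B_1|$, in both cases
\[
\|V\|_{L^\infty(B_{\rho_1})}\le\tfrac12\|V\|_{L^\infty(B_{\rho_2})}+C(d^{-n}I)^{\frac1{s-s_*}} .
\]
We conclude by (\ref{iter}).
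\end{proof}

\section{Optimality of the bounds}\label{s:ex}

\subsection{Proof of Theorem \ref{T1}(iii)}\label{ss:ex1}

Let $n\sigma>q$, $\Omega=B_1(0)$ and $\alpha=1/\sigma$. We put
\[
a(\xi)=\jp\xi^{p-2}\xi,\qquad u(x)=\int_1^{|x|}s^{-\alpha}\,ds .
\]
Then $|Du|=|x|^{-\alpha}$ is unbounded and belongs to $L^s(\Omega)$ for all $s<n\sigma$. In particular $u\in W^{1,q}(\Omega)$. If $q\le p+2$, the function $u$ is itself unbounded.

For $x\ne0$ let $g=\dv a(Du)$. Since $|D^2u|\le CV/|x|$ and $|x|^{-1}\le V^\sigma$,
\begin{equation}\label{ex1}
|g|+|x|^{-1}|a(Du)|\le C|x|^{-1}V^{p-1}\le CV^{r-1}\in L^{\frac q{q-1}}(\Omega).
\end{equation}
We define
\[
b(x,\xi)=g(x)V(x)^{1-r}\jp\xi^{r-1}.
\]
Then (\ref{A1})--(\ref{A6}) hold with $b_0=0$, and $u$ solves (\ref{eq}) away from the origin. By (\ref{ex1}), the error made by cutting off a smooth test function in $B_\varepsilon(0)$ tends to zero with $\varepsilon$. Hence (\ref{weak}) holds for smooth $\varphi$, and by density for all test functions.\ \rule{0.5em}{0.5em}

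\begin{remark}
Let $\sigma>1$, $\alpha=1/\sigma$, $\rho_\varepsilon=(\varepsilon^2+|x|^2)^{1/2}$ and $u_\varepsilon=x_1\rho_\varepsilon^{-\alpha}$. Then $|Du_\varepsilon|$ is comparable to $\rho_\varepsilon^{-\alpha}$ and $|D^2u_\varepsilon|\le C\rho_\varepsilon^{-\alpha-1}$. The construction above makes $u_\varepsilon$ a smooth solution of an equation whose constants do not depend on $\varepsilon$. These solutions are bounded in $L^\infty\cap W^{1,s}$ for $s<n\sigma$, while $|Du_\varepsilon(0)|\to\infty$. Thus no gradient bound such as (\ref{est1}) holds with $s<s_*=n\sigma$. In particular, for $p\ge n$, the estimate in terms of the $L^p$ norm of $Du$ fails when $\frac qp>1+\frac2n$.
\end{remark}

\subsection{Proof of Theorem \ref{T2}(iii)}

Since (\ref{range2}) fails, we can choose $\alpha$ with
\begin{equation}\label{alpha}
\frac n{s_*}<\alpha<\min\Big\{1,\ \frac nq,\ \frac{n-1}{p-1}\Big\}.
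\end{equation}
As in the linear example of Meyers \cite{Me} we take $u=x_1|x|^{-\alpha}$. This function is H\"older continuous, belongs to $W^{1,q}_\loc$, and is not Lipschitz continuous near the origin. Since $|Du|\ge(1-\alpha)|x|^{-\alpha}$, we have $|Du|\ge1$ in a small ball $\Omega$ centered at the origin.

Let $\beta=\alpha(p-1)<n-1$ and
\[
S(x)=|x|^{-\beta}\Big(e_1+\frac\beta{n-1-\beta}\,\frac{x_1x}{|x|^2}\Big).
\]
A direct computation gives, for $x\ne0$ and with $y=x_1/|x|$,
\[
\dv S=0,\qquad S\cdot Du=|x|^{-\alpha p}\Big(1-y^2+\frac{(n-1)(1-\alpha)}{n-1-\beta}\,y^2\Big)>0 .
\]
By (\ref{alpha}), $|S|/|x|\in L^1(\Omega)$ and $S\in L^{q/(q-1)}(\Omega)$. Hence $\int S\cdot D\varphi=0$ for all test functions $\varphi$. We fix $A>0$ so large that
\[
N:=AS-|Du|^{p-2}Du\qquad\text{satisfies}\qquad\lambda:=N\cdot Du>0\quad\text{for }x\ne0 .
\]
The functions $N$ and $\lambda$ are smooth away from the origin, and homogeneous of degrees $-\alpha(p-1)$ and $-\alpha p$ respectively.

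Let $f_0$ be a function with $Df_0(\xi)=g_0(|\xi|)\xi$, where $g_0$ is smooth, positive, nondecreasing, constant near $0$, and equal to $s^{p-2}$ for $s\ge1$. Let $\Theta\in C^\infty(\R)$ be convex, with $\Theta=0$ on $(-\infty,\frac12]$ and $\Theta'=1$ on $[1,\infty)$. We define
\[
f(x,\xi)=f_0(\xi)+\lambda(x)\,\Theta\Big(\frac{N(x)\cdot\xi}{\lambda(x)}\Big),\qquad a=f_\xi=Df_0(\xi)+\Theta'\Big(\frac{N\cdot\xi}\lambda\Big)N .
\]
The term containing $\Theta$ vanishes unless $|\xi|\ge c|x|^{-\alpha}$. Hence, with $f(0,\xi)=f_0(\xi)$, we have $f\in C^\infty(\Omega\times\R^n)$. Moreover $a(x,Du)=AS$, so $u$ is a weak solution of (\ref{eq}) with $b=0$.

It remains to check the assumptions. The matrix $a_\xi=D^2f_0+\lambda^{-1}\Theta''\,N\otimes N$ is symmetric. Its second term is nonnegative and, where it does not vanish, it is bounded by $C|x|^{-\alpha(p-2)}\le C|\xi|^{p-2}$. So (\ref{A1}) and (\ref{A2}) hold. Likewise, where $a_x\neq0$,
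\[
|a_x|\le C|x|^{-\alpha(p-1)-1}\big(1+|x|^\alpha|\xi|\big)\le C|x|^{-1}|\xi|^{p-1}\le C|x|^{\alpha\sigma-1}|\xi|^{r-1}.
\]
By (\ref{alpha}), $\alpha\sigma>1-n/\tau$. Therefore $|x|^{\alpha\sigma-1}\in L^\tau(\Omega)$, and (\ref{A3}) holds. Conditions (\ref{A4})--(\ref{A6}) are trivially satisfied.\ \rule{0.5em}{0.5em}

\begin{thebibliography}{99}

\bibitem{AT} K. Adimurthi, V. Tewary, On Lipschitz regularity for bounded minimizers of functionals with $(p,q)$ growth, arXiv:2108.06153.

\bibitem{BDS} A.Kh. Balci, L. Diening, M. Surnachev, New examples on Lavrentiev gap using fractals, Calc. Var. Partial Differential Equations 59 (2020), 180.

\bibitem{BCM} P. Baroni, M. Colombo, G. Mingione, Regularity for general functionals with double phase, Calc. Var. Partial Differential Equations 57 (2018), 62.

\bibitem{BM} L. Beck, G. Mingione, Lipschitz bounds and nonuniform ellipticity, Comm. Pure Appl. Math. 73 (2020), 944--1034.

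\bibitem{BS1} P. Bella, M. Sch\"affner, On the regularity of minimizers for scalar integral functionals with $(p,q)$-growth, Anal. PDE 13 (2020), 2241--2257.

\bibitem{BS2} P. Bella, M. Sch\"affner, Local boundedness and Harnack inequality for solutions of linear nonuniformly elliptic equations, Comm. Pure Appl. Math. 74 (2021), 453--477.

\bibitem{BS3} P. Bella, M. Sch\"affner, Lipschitz bounds for integral functionals with $(p,q)$-growth conditions, arXiv:2202.12999.

\bibitem{BF} M. Bildhauer, M. Fuchs, Interior regularity for free and constrained local minimizers of variational integrals under general growth and ellipticity conditions, Zap. Nauchn. Sem. POMI 288 (2002), 79--99.

\bibitem{BG} L. Boccardo, T. Gallou\"et, Non-linear elliptic and parabolic equations involving measure data, J. Funct. Anal. 87 (1989), 149--169.

\bibitem{BK} H. Brezis, T. Kato, Remarks on the Schr\"odinger operator with singular complex potentials, J. Math. Pures Appl. 58 (1979), 137--151.

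\bibitem{CKP} M. Carozza, J. Kristensen, A. Passarelli di Napoli, Higher differentiability of minimizers of convex variational integrals, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 28 (2011), 395--411.

\bibitem{Ch} H.J. Choe, Interior behaviour of minimizers for certain functionals with nonstandard growth, Nonlinear Anal. 19 (1992), 933--945.

\bibitem{Ci} A. Cianchi, Maximizing the $L^\infty$ norm of the gradient of solutions to the Poisson equation, J. Geom. Anal. 2 (1992), 499--515.

\bibitem{CET} P. Constantin, W. E, E.S. Titi, Onsager's conjecture on the energy conservation for solutions of Euler's equation, Comm. Math. Phys. 165 (1994), 207--209.

\bibitem{CMM0} G. Cupini, P. Marcellini, E. Mascolo, Local boundedness of weak solutions to elliptic equations with $p,q$-growth, Math. Eng. 5 (2023).

\bibitem{CMM} G. Cupini, P. Marcellini, E. Mascolo, Regularity for nonuniformly elliptic equations with $p,q$-growth and explicit $x,u$-dependence, Arch. Ration. Mech. Anal. 248 (2024), 60. We follow the numbering of arXiv:2309.15804.

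\bibitem{DM} C. De Filippis, G. Mingione, Interpolative gap bounds for nonautonomous integrals, Anal. Math. Phys. 11 (2021), 117.

\bibitem{EMM} M. Eleuteri, P. Marcellini, E. Mascolo, Lipschitz estimates for systems with ellipticity conditions at infinity, Ann. Mat. Pura Appl. 195 (2016), 1575--1603.

\bibitem{EMMP} M. Eleuteri, P. Marcellini, E. Mascolo, A. Passarelli di Napoli, On the interplay between $(p,q)$-growth and $x$-dependence of the energy integrand: a limit case, arXiv:2602.12033.

\bibitem{EP} M. Eleuteri, A. Passarelli di Napoli, Lipschitz regularity for a priori bounded minimizers of integral functionals with nonstandard growth, arXiv:2310.04692.

\bibitem{Gia} G. Giannone, Local boundedness of weak solutions to elliptic equations under unbalanced Orlicz growth conditions, arXiv:2510.18979.

\bibitem{Giu} E. Giusti, \emph{Direct Methods in the Calculus of Variations}, World Scientific, 2003.

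\bibitem{HO} P. H\"ast\"o, J. Ok, Optimal approximation results for non-standard growth functionals in the super-dimensional case, arXiv:2611.15428.

\bibitem{He} L.I. Hedberg, On certain convolution inequalities, Proc. Amer. Math. Soc. 36 (1972), 505--510.

\bibitem{HS} J. Hirsch, M. Sch\"affner, Growth conditions and regularity, an optimal local boundedness result, Commun. Contemp. Math. 23 (2021), 2050029.

\bibitem{LU} O.A. Ladyzhenskaya, N.N. Ural'tseva, \emph{Linear and Quasilinear Elliptic Equations}, Academic Press, 1968.

\bibitem{M89} P. Marcellini, Regularity of minimizers of integrals of the calculus of variations with non standard growth conditions, Arch. Ration. Mech. Anal. 105 (1989), 267--284.

\bibitem{M91} P. Marcellini, Regularity and existence of solutions of elliptic equations with $p,q$-growth conditions, J. Differential Equations 90 (1991), 1--30.

\bibitem{M23} P. Marcellini, Local Lipschitz continuity for $p,q$-PDEs with explicit $u$-dependence, Nonlinear Anal. 226 (2023), 113066.

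\bibitem{Me} N.G. Meyers, An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations, Ann. Scuola Norm. Sup. Pisa 17 (1963), 189--206.

\bibitem{MR} G. Mingione, V. R\u adulescu, Recent developments in problems with nonstandard growth and nonuniform ellipticity, J. Math. Anal. Appl. 501 (2021), 125197.

\bibitem{St} G. Stampacchia, Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus, Ann. Inst. Fourier 15 (1965), 189--257.

\bibitem{Ta} G. Talenti, Elliptic equations and rearrangements, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 3 (1976), 697--718.

\end{thebibliography}

\end{document}
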